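\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathbf{S}^2}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Local Uniqueness of Transonic Shocks]{A Short Proof of the Local
Uniqueness of Spherical Transonic Shock-fronts for the Steady Full Euler
Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chen and Yuan on the local
uniqueness of steady transonic shocks in a spherical shell for the
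three-dimensional full Euler equations. The difference of two solutions
is estimated directly in $L^2$, by means of a potential obtained by
integrating the pressure difference along fluid trajectories. No
iteration, Schauder estimate, vorticity equation, or div--curl system is
needed. The proof applies to every spherically symmetric background
shock, without the S-condition, and gives uniqueness in a
$C^1$--neighborhood of it.
\end{abstract}
\maketitle

\section{Introduction}

A supersonic gas entering a divergent nozzle against a suitable back
pressure is slowed to subsonic speed across a shock-front whose position
is not known in advance. The symmetric flows of this kind are classical
\cite{CF}, and their behavior under perturbations has been studied
extensively (cf. \cite{BF,CY,FGX,LXY,LXuY,LY,We,WX}). For the full Euler
system, the main difficulty is that the equations behind this free
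boundary are partly elliptic and partly hyperbolic.

This paper gives a short proof of the local uniqueness theorem of Chen
and Yuan \cite{CY} for such flows in a spherical shell. For $0<r^0<r^1$,
let
$$
\M=\{x\in\mathbb{R}^3: r^0\le r\le r^1\},\qquad r=|x|,\qquad \e=x/r,
$$
with entry $\Sigma^0=\{r=r^0\}$ and exit $\Sigma^1=\{r=r^1\}$. A function
on the unit sphere $\Sp$ is also regarded as a function of $x$ that is
constant along rays, and $\nabla$ is always the gradient in
$\mathbb{R}^3$. The state $U=(p,\rho,u)$ of a polytropic gas with
adiabatic exponent $\gamma>1$ consists of its pressure, density, and
velocity, and obeys
\begin{equation}\label{euler}
\di(\rho u\otimes u)+\nabla p=0,\qquad \di(\rho u)=0,\qquad
\di(\rho Eu)=0.
\end{equation}
Here $E=\frac12|u|^2+h$, the enthalpy is $h=c^2/(\gamma-1)$, and the
sonic speed is $c=\sqrt{\gamma p/\rho}$.

A {\em transonic shock solution} $(U^-,U^+;S^\psi)$ consists of a front
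$S^\psi=\{r=\psi\}$, where $\psi\in C^1(\Sp)$ takes values in
$(r^0,r^1)$, and of $C^1$ solutions $U^\pm$ of \eqref{euler} in
$\M^\pm_\psi=\M\cap\{\pm(r-\psi)\ge0\}$, with $U^-$ supersonic and $U^+$
subsonic. On $S^\psi$, they satisfy the entropy condition $[p]>0$ and the
Rankine--Hugoniot conditions
\begin{equation}\label{rh}
[\rho(u\cdot\nu)u+p\nu]=0,\qquad [\rho u\cdot\nu]=0,\qquad
[\rho E u\cdot\nu]=0,
\end{equation}
where $[f]=f^+-f^-$ and $\nu$ is the unit normal pointing downstream.

A {\em background solution} $U_b$ is a spherically symmetric transonic
shock solution with outward flow (see \cite{CF,Yu}). Thus $\psi\equiv
r_b$ and $U_b^\pm=(p_b^\pm(r),\rho_b^\pm(r),q^\pm(r)\e)$ with $q^\pm>0$.
On either side of the front, \eqref{euler} becomes
\begin{equation}\label{radial}
(\rho_bq)'=-\frac{2\rho_bq}{r},\qquad E_b'=0,\qquad
(\rho_bq^2+p_b)'=-\frac{2\rho_bq^2}{r}.
\end{equation}
This system is regular where $q\ne c_b$, so both $U_b^\pm$ extend
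smoothly a little beyond $r_b$. We prove the following result.

\begin{theorem}[Main Theorem]\label{thm}
For every background solution $U_b$, there is $\eps_*>0$, depending only
on $U_b$ and $\gamma$, such that two transonic shock solutions
$(U_i^-,U_i^+;S^{\psi_i})$, $i=1,2$, coincide whenever
\begin{itemize}
\item[(i)] $U_1^-=U_2^-$ on $\Sigma^0$;
\item[(ii)] $p_1^+=p_2^+$ on $\Sigma^1$;
\item[(iii)] for some $\eps\le\eps_*$ and $i=1,2$,
\begin{equation}\label{small}
\norm{\psi_i-r_b}_{C^1(\Sp)}\le\eps,\qquad
\norm{U_i^\pm-U_b^\pm}_{C^1(\M^\pm_{\psi_i})}\le\eps.
\end{equation}
\end{itemize}
\end{theorem}

This contains Theorem 1.1 of \cite{CY}. There $U_b$ is assumed to satisfy
the {\em S-condition}, namely that no member of a certain infinite family
of ordinary boundary value problems is solvable. The conclusion is that
there exist $\eps_0$ and $C_0$ such that, for entry data with
$\norm{U^--U_b^-}_{C^{3,\alpha}(\Sigma^0)}<\eps\le\eps_0$ and back
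pressure $p_b^+(r^1)$, at most one transonic shock solution satisfies
$$
\norm{\psi-r_b}_{C^{4,\alpha}(\Sp)}\le C_0\eps,\qquad
\norm{U^\pm-U_b^\pm}_{C^{3,\alpha}(\M^\pm_\psi)}\le C_0\eps.
$$
These norms dominate the $C^1$ norms. Hence Theorem \ref{thm} gives the
same conclusion for every $U_b$ and every $C_0$, with $\eps_0$ a fixed
multiple of $\eps_*/C_0$. As in \cite{CY}, existence is not asserted.

The proof in \cite{CY} is a contraction argument in H\"older spaces. Each
step of it solves a nonlocal Venttsel problem for the pressure, a
div--curl system on $\Sp$, several transport equations, and an elliptic
system for the velocity. Liu, Xu, and Yuan \cite{LXuY} refined the
decomposition and obtained existence as well, still under an S-condition.
The discovery that such a condition is unnecessary is due to Weng and Xin
\cite{WX} for cylindrical shocks, and to Weng \cite{We} for spherical
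shocks in a hemispherical shell. They prove existence and uniqueness of
$C^{2,\alpha}$ flows by an iteration based on a deformation--curl
decomposition. After solving for the vorticity and then a div--curl
system, they reach a nonlocal elliptic problem for a potential, with
coefficients of favorable signs. The problem in \S\ref{sec-model} below
is of the same type, and we exploit the same feature. Nonlocal elliptic
problems appeared earlier in two dimensions; see Li, Xin, and Yin
\cite{LXY}.

Our contribution is a short passage from the nonlinear free boundary
problem to this scalar problem. We compare the two flows at the same
points of space, and define a potential $\phi$ by integrating their
pressure difference along trajectories. This device is borrowed from
Goldstein's splitting of the linearized Euler equations \cite{Go}. The
balance of angular momentum then shows that the tangential velocity
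difference is that of $\nabla\phi$ up to a small error in $L^2$, and the
conservation of mass becomes a weak elliptic equation for $\phi$. The
errors involve boundary values of the difference. These are controlled by
Friedrichs' energy identity \cite{Fr}, used with a weight in the manner
of Rellich \cite{Re}. (For radially weighted energy estimates in
shock-free transonic flows, see \cite{WY}.) Beyond calculus and ordinary
differential equations, we use only the completeness of the spherical
harmonics and, on a fixed shell, the Poincar\'e inequality and the
compactness of the trace map from $H^1$ to $L^2$ of the boundary.

In \S2, we subtract the equations and the jump conditions of the two
solutions. In \S3, we introduce the potential and prove Theorem
\ref{thm}. Appendix A records two standard facts on transport equations.

\section{The Euler System and Jump Conditions for the Difference of Two
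Solutions}

Fix two solutions as in Theorem \ref{thm}, with $\eps$ sufficiently
small. The letter $C$ denotes positive constants depending only on $U_b$
and $\gamma$, and $O(g)$ denotes a quantity bounded pointwise by $C|g|$.
For any flow quantity $f$, we write $\hat f=f_1-f_2$, both flows being
taken at the same point and on the same side of their fronts. We set
$D=u_1\cdot\nabla$.

\subsection{The Energy Identity and the Supersonic Flows}

Normalize the entropy as $S=\frac1\gamma\log(p\rho^{-\gamma})$, so that
\begin{equation}\label{thermo}
\mathrm{d}\rho=\frac{\mathrm{d}p}{c^2}-\rho\dd S,\qquad
\mathrm{d}h=\frac{\mathrm{d}p}{\rho}+h\dd S.
\end{equation}
For $C^1$ flows, \eqref{euler} yields the familiar equations
\begin{equation}\label{noncons}
\frac{u\cdot\nabla p}{\rho c^2}+\di u=0,\qquad
\rho(u\cdot\nabla)u+\nabla p=0,\qquad
u\cdot\nabla S=u\cdot\nabla E=0.
\end{equation}
Since both flows are bounded in $C^1$, subtraction gives
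$$
\frac{D\hat p}{\rho_1c_1^2}+\di\hat u=O(|\hat U|),\qquad
\rho_1D\hat u+\nabla\hat p=O(|\hat U|),\qquad D\hat S=O(|\hat U|).
$$
Multiplying by $\hat p$, $\hat u$, and $\hat S$ respectively and adding,
we obtain
\begin{equation}\label{energy}
\di Q=O(|\hat U|^2),
\end{equation}
where
$$
Q:=Wu_1+\hat p\,\hat u,\qquad
W:=\frac12\Big(\frac{\hat p^2}{\rho_1c_1^2}+\rho_1|\hat u|^2+\hat S^2\Big).
$$
Note that $|\hat U|^2/C\le W\le C|\hat U|^2$ and
$|\hat p\,\hat u|\le c_1W$.

\begin{lemma}\label{lem-super}
$U_1^-=U_2^-$ in the region $r^0\le r\le\min(\psi_1,\psi_2)$.
\end{lemma}

\begin{proof}
Since $q^->c_b^-$, every unit vector $n=\e+O(\eps)$ satisfies
$Q\cdot n\ge(u_1\cdot n-c_1)W\ge W/C$ in this Lipschitz region. This
applies to $\e$ itself and to the normal of the outer boundary. Thus, by
\eqref{energy},
$$
\di\big(\exp(-Kr)Q\big)\le-\exp(-Kr)W
$$
for a large constant $K$. The integral of the left-hand side is
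nonnegative by the divergence theorem, because $Q=0$ on $\Sigma^0$. Hence
$W=0$.
\end{proof}

From now on, a flow quantity without a superscript is the subsonic one.

\subsection{A Common Subsonic Domain}\label{sec-domain}

Both subsonic flows are defined for $r\ge\max(\psi_1,\psi_2)$. To have a
$C^1$ boundary, we round off this maximum. Set
$$
\zeta=\psi_1-\psi_2,\qquad \tau=\norm{\zeta}_{L^2(\Sp)},\qquad
\chi=\tfrac12\big(\psi_1+\psi_2+\sqrt{\zeta^2+\tau^2}\,\big).
$$
Then $\chi\in C^1(\Sp)$, also when $\tau=0$, and
\begin{equation}\label{chi}
\norm{\chi-r_b}_{C^1(\Sp)}\le C\eps,\qquad
0\le\chi-\psi_i\le|\zeta|+\tau.
\end{equation}
Let $\Omega=\{\chi<r<r^1\}$ and $\Gamma=\{r=\chi\}$, so that
$\p\Omega=\Gamma\cup\Sigma^1$. We measure the difference of the solutions
by
$$
N:=\norm{\hat U}_{L^2(\Omega)}+\norm{\hat U}_{L^2(\p\Omega)}
+\norm{\zeta}_{H^1(\Sp)}.
$$
Our goal is the inequality $N\le C\eps N$.

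\begin{definition}
Let $X$ be one of $\Omega$, $\Gamma$, and $\Sigma^1$. We write
$f\approx g$ on $X$ if $\norm{f-g}_{L^2(X)}\le C\eps N$. We say that
$f\approx g$ {\em everywhere} if this holds on each of the three sets.
\end{definition}

Thus any term of the form
$O(\eps)(|\hat U|+|\zeta|+|\nabla\zeta|+\tau)$ is $\approx0$ everywhere.
Let
$$
m:=\rho_1u_1-\rho_2u_2
$$
be the difference of the mass fluxes. The mean value theorem,
\eqref{small}, and \eqref{thermo} show that, everywhere,
\begin{equation}\label{lin}
\hat E\approx q\,\hat u\cdot\e+\frac{\hat p}{\rho_b}+h_b\hat S,\qquad
m\approx\rho_b\hat u+q\Big(\frac{\hat p}{c_b^2}-\rho_b\hat S\Big)\e.
\end{equation}

\subsection{The Rankine--Hugoniot Conditions Transferred to $\Gamma$}

Two positive constants, both evaluated at $r=r_b$, enter the jump
conditions:
$$
\mu:=q^--q^+=\frac{[p_b]}{\rho_bq}>0,\qquad k:=\frac{2q}{r_bh_b}>0.
$$

\begin{lemma}\label{lem-rh}
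On $\Gamma$,
\begin{equation}\label{bc}
m\cdot\e\approx0,\qquad \hat E\approx0,\qquad \hat S\approx k\mu\zeta,
\qquad x\times(\hat u-\mu\nabla\zeta)\approx0.
\end{equation}
\end{lemma}

\begin{proof}
On each ray, regard the states as functions of $r$. For $r=r_b+O(\eps)$,
we have $\p_rU_i^\pm=(U_b^\pm)'(r_b)+O(\eps)$. Integrate this from
$\psi_i$ to $\chi$ for $U_i^+$, and from $\min(\psi_1,\psi_2)$ to
$\psi_i$ for $U_i^-$. By \eqref{chi} and Lemma \ref{lem-super}, we obtain
the first two of the relations
\begin{equation}\label{incr}
\begin{aligned}
U_1^+(\psi_1)-U_2^+(\psi_2)&\approx\hat U+\zeta\,(U_b^+)'(r_b),\\
U_1^-(\psi_1)-U_2^-(\psi_2)&\approx\zeta\,(U_b^-)'(r_b),\\
\nu_1-\nu_2&\approx-\nabla\zeta
\end{aligned}
\qquad\text{on }\Gamma.
\end{equation}
The third holds because
$\nu_i=(\e-\nabla\psi_i)/\sqrt{1+|\nabla\psi_i|^2}$, evaluated at
$r=\psi_i$.

Since the mass flux through the fronts does not vanish, \eqref{rh} gives
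$$
[\rho u\cdot\nu]=0,\qquad [E]=0,\qquad [\rho(u\cdot\nu)^2+p]=0,\qquad
\nu\times[u]=0.
$$
These have the form $F(U^+,U^-,\nu)=0$ with $F$ smooth. For both
solutions, the argument of $F$ lies within $O(\eps)$ of
$(U_b^+(r_b),U_b^-(r_b),\e)$. By the mean value theorem, the differential
of $F$ at that point, applied to the increments \eqref{incr}, is
therefore $\approx0$. As $\e\cdot\nabla\zeta=0$, the increment of $\nu$
contributes only to the last condition, and we find
\begin{gather*}
m\cdot\e+\zeta\,[(\rho_bq)']\approx0,\qquad
\hat E+\zeta\,[E_b']\approx0,\\
q\,m\cdot\e+\rho_bq\,\hat u\cdot\e+\hat p
+\zeta\,[(\rho_bq^2+p_b)']\approx0,\qquad
\e\times(\hat u-\mu\nabla\zeta)\approx0.
\end{gather*}
By \eqref{radial} and $[\rho_bq]=0$, the three jumps here equal $0$, $0$,
and $2\rho_bq\mu/r_b$. This proves all of \eqref{bc} except the relation
for $\hat S$. That one follows from the third relation above, since
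$\rho_bq\,\hat u\cdot\e+\hat p\approx-\rho_bh_b\hat S$ by \eqref{lin} and
$\hat E\approx0$.
\end{proof}

\section{A Potential and Decomposition of the Difference}

In this section we express $\hat U$ through one scalar function, estimate
that function, and conclude that $N=0$.

\subsection{The Potential and the Transported Quantities}

Define $\phi\in C^1(\overline\Omega)$ by integration along the
trajectories of $u_1$ (Lemma \ref{lem-app}(a)):
\begin{equation}\label{phi}
D\phi=-\frac{\hat p}{\rho_1}\quad\text{in }\Omega,\qquad
\phi=\mu\zeta\quad\text{on }\Gamma.
\end{equation}
Set
$$
Z:=\big(\hat E,\ \hat S-k\mu\zeta,\ x\times(\hat u-\nabla\phi)\big).
$$
Since $u_1\cdot\e\ge1/C$, the vector $\nabla\phi$ is controlled by
$u_1\cdot\nabla\phi$ and $x\times\nabla\phi$. Hence
\begin{equation}\label{gradphi}
|\nabla\phi|\le C(|\hat U|+|Z|)\qquad\text{in }\overline\Omega.
\end{equation}

\begin{lemma}\label{lem-Z}
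$Z\approx0$ everywhere.
\end{lemma}

\begin{proof}
{\it Step 1.} On $\Gamma$, the vector $\nabla(\phi-\mu\zeta)$ is parallel
to the normal of $\Gamma$, which is $\e+O(\eps)$. Its scalar product with
$u_1$ is $O(|\hat U|+|\nabla\zeta|)$ by \eqref{phi}, and hence so is its
length. Thus $x\times\nabla(\phi-\mu\zeta)\approx0$ on $\Gamma$, and
Lemma \ref{lem-rh} gives $Z\approx0$ on $\Gamma$.

\medskip
{\it Step 2.} In $\Omega$, by \eqref{noncons} and $\p_r\zeta=0$,
$$
D\hat E=-\hat u\cdot\nabla E_2,\qquad D\hat S=-\hat u\cdot\nabla S_2,
\qquad D\zeta=(u_1-q\e)\cdot\nabla\zeta.
$$
All three are $O(\eps)(|\hat U|+|\nabla\zeta|)$, since $E$ and $S$ are
constant in the subsonic background flow.

Let $R=x\times\nabla$. Each flow satisfies the balance of angular
momentum $(u_i\cdot\nabla)(x\times u_i)=-\rho_i^{-1}Rp_i$. Subtracting
and using \eqref{phi}, we have
$$
D(x\times\hat u)=RD\phi+\hat p\,R(\rho_1^{-1})
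-(\rho_1^{-1}-\rho_2^{-1})Rp_2-(\hat u\cdot\nabla)(x\times u_2).
$$
The last three terms are $O(\eps|\hat U|)$, because $R\rho$, $Rp$, and
$x\times u$ vanish identically in the background flow. The components of
$R$ generate rotations, so they commute with $q(r)\p_r$. By
\eqref{small}, $RD-DR$ is therefore a first-order operator with
coefficients $O(\eps)$. Using Lemma \ref{lem-app}(a), we obtain
$$
D(x\times\hat u-R\phi)=O(\eps)(|\hat U|+|\nabla\phi|).
$$

\medskip
{\it Step 3.} By Step 2 and \eqref{gradphi},
$|DZ|\le C(|Z|+\eps|\hat U|+\eps|\nabla\zeta|)$. Gronwall's inequality
along trajectories (Lemma \ref{lem-app}(b)) and Step 1 now give
$Z\approx0$ on $\Omega$ and on $\Sigma^1$.
\end{proof}

By \eqref{gradphi} and Lemma \ref{lem-Z}, the $L^2$ norms of $\nabla\phi$
on $\Omega$ and $\p\Omega$ are at most $CN$. We can now read off $\hat p$
from \eqref{phi}, then $\hat S$ and the tangential part of $\hat u$ from
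$Z\approx0$, and finally $\hat u\cdot\e$ from \eqref{lin} and
$\hat E\approx0$. The result is that, everywhere,
\begin{equation}\label{rep}
\hat p\approx-\rho_bq\,\p_r\phi,\qquad \hat S\approx k\mu\zeta,\qquad
\hat u\approx\nabla\phi-\frac{h_b}{q}\,k\mu\zeta\,\e.
\end{equation}
Substitution into the second relation of \eqref{lin} gives, everywhere,
\begin{equation}\label{flux}
m\approx A\nabla\phi-\beta\mu\zeta\,\e,
\end{equation}
where, with the background Mach number $M=q/c_b<1$,
$$
A:=\rho_b(I-M^2\,\e\otimes\e),\qquad
\beta:=k\rho_b\Big(q+\frac{h_b}{q}\Big).
$$
The matrix $A$ is positive definite, and $\beta=\beta(r)>0$.

\subsection{A Nonlocal Elliptic Problem for the Potential}
\label{sec-model}

Let $\Omega_b=\{r_b<r<r^1\}$. For $w\in H^1(\Omega_b)$, denote by $w_0$
its trace on $\{r=r_b\}$, regarded as a function on $\Sp$. Define
$$
B(w,\eta)=\int_{\Omega_b}(A\nabla w-\beta w_0\e)\cdot\nabla\eta
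+\int_{\Sigma^1}\beta w_0\eta,\qquad w,\eta\in H^1(\Omega_b),
$$
and let $\norm{\cdot}_*$ be the norm of the dual space of
$H^1(\Omega_b)$.

\begin{lemma}\label{lem-B}
$\norm{w}_{H^1(\Omega_b)}\le C\norm{B(w,\cdot)}_*$ for all
$w\in H^1(\Omega_b)$.
\end{lemma}

\begin{proof}
{\it Step 1.} We show that $B(w,\cdot)=0$ implies $w=0$. Let $Y$ be a
real spherical harmonic with eigenvalue $\lambda\ge0$, and let
$f(r)=\int_{\Sp}w(r\,\cdot)\,Y$. Taking $\eta=g(r)Y$ with $g$ smooth on
$[r_b,r^1]$, we have
$$
\int_{r_b}^{r^1}(Jg'+\lambda\rho_bfg)\dd r
+f(r_b)\,(r^2\beta g)\big|_{r=r^1}=0,
$$
where $J:=r^2\big(\rho_b(1-M^2)f'-\beta f(r_b)\big)$. Hence
$J'=\lambda\rho_bf$, so that $f$ is smooth, and the boundary terms give
$J(r_b)=0$ and $f'(r^1)=0$. In particular,
\begin{equation}\label{ode}
r^2\rho_b(1-M^2)f'(r)=r^2\beta f(r_b)
+\lambda\int_{r_b}^r\rho_b(s)f(s)\dd s.
\end{equation}
If $f(r_b)>0$, then \eqref{ode} shows that $f'>0$ for as long as $f$
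stays positive. Thus $f'>0$ on all of $[r_b,r^1]$, contradicting
$f'(r^1)=0$. The same applies to $-f$. So $f(r_b)=0$, and then
$f\equiv0$ by \eqref{ode} and Gronwall's inequality. Since the spherical
harmonics are complete, $w=0$.

\medskip
{\it Step 2.} Take $\eta=w$. The positivity of $A$, the trace inequality,
and the Poincar\'e inequality
$\norm{w}_{H^1}\le C(\norm{\nabla w}_{L^2}+\norm{w_0}_{L^2(\Sp)})$ give
\begin{equation}\label{garding}
\norm{w}_{H^1(\Omega_b)}\le
C\big(\norm{B(w,\cdot)}_*+\norm{w_0}_{L^2(\Sp)}\big).
\end{equation}
If the lemma failed, there would be unit vectors
$w^{(j)}\in H^1(\Omega_b)$ with $\norm{B(w^{(j)},\cdot)}_*\to0$. By the
compactness of the trace, their traces converge in $L^2(\Sp)$ along a
subsequence. By \eqref{garding}, this subsequence is Cauchy in $H^1$. Its
limit is a unit vector $w$ with $B(w,\cdot)=0$, contrary to Step 1.
\end{proof}

\begin{remark}
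Step 1 plays the role that the S-condition has in \cite{CY}. It uses only
that $M<1$ and $\beta>0$. By \eqref{bc}, the second inequality reflects
the fact that a shock located further downstream produces more entropy.
\end{remark}

\subsection{Proof of the Main Theorem}

Let $n$ be the outer unit normal of $\Omega$. Then $n=\e$ on $\Sigma^1$,
and $n=-\e+O(\eps)$ on $\Gamma$.

\medskip
{\it Step 1. The interior estimate.} Since $\di m=0$,
$$
\int_\Omega m\cdot\nabla\eta=\int_{\p\Omega}\eta\,m\cdot n
\qquad\text{for all }\eta\in H^1(\Omega).
$$
On $\Gamma$, we have $m\cdot n\approx0$ by \eqref{bc}. On $\Sigma^1$, we
have $\hat p=0$, so that $\p_r\phi\approx0$ by \eqref{rep} and
$m\cdot n\approx-\beta\mu\zeta$ by \eqref{flux}. Using \eqref{flux} in
$\Omega$ as well, we obtain
\begin{multline}\label{weak}
\Big|\int_\Omega(A\nabla\phi-\beta\mu\zeta\e)\cdot\nabla\eta
+\int_{\Sigma^1}\beta\mu\zeta\,\eta\Big|\\
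\le C\eps N\big(\norm{\nabla\eta}_{L^2(\Omega)}
+\norm{\eta}_{L^2(\p\Omega)}\big).
\end{multline}
The map
$$
\Psi(x)=x+\frac{r^1-r}{r^1-r_b}(\chi-r_b)\,\e
$$
is a $C^1$--diffeomorphism of $\overline{\Omega_b}$ onto
$\overline\Omega$. It preserves rays, fixes $\Sigma^1$, and differs from
the identity by $O(\eps)$ in $C^1$. The function $w=\phi\circ\Psi$
satisfies $w_0=\mu\zeta$ and $\norm{w}_{H^1(\Omega_b)}\le CN$. Changing
variables by $\Psi$ alters the coefficients in \eqref{weak} by $O(\eps)$
only, so $\norm{B(w,\cdot)}_*\le C\eps N$. By Lemma \ref{lem-B},
$\norm{w}_{H^1(\Omega_b)}\le C\eps N$. The trace inequality and
\eqref{rep} now give
\begin{equation}\label{interior}
\norm{\zeta}_{L^2(\Sp)}+\norm{\hat U}_{L^2(\Omega)}\le C\eps N.
\end{equation}

\medskip
{\it Step 2. The boundary estimate.} On $\Gamma$, by \eqref{flux},
\eqref{interior}, and \eqref{bc},
$$
\rho_b(1-M^2)\p_r\phi\approx m\cdot\e\approx0.
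$$
Hence $\hat p\approx0$ on $\Gamma$ by \eqref{rep}, while $\hat p=0$ on
$\Sigma^1$.

The weight $\theta=r-\frac12(r_b+r^1)$ is negative on $\Gamma$, where the
gas enters $\Omega$, and positive on $\Sigma^1$, where it leaves. Thus
$\theta\,u_1\cdot n\ge1/C$ on all of $\p\Omega$, and Young's inequality
gives
$$
\theta\,Q\cdot n=\theta\,(u_1\cdot n)W+\theta\,\hat p\,\hat u\cdot n
\ge\frac1C|\hat U|^2-C\hat p^2\qquad\text{on }\p\Omega.
$$
By \eqref{energy}, $\di(\theta Q)=O(|\hat U|^2)$ in $\Omega$. The
divergence theorem and \eqref{interior} then yield
\begin{equation}\label{boundary}
\norm{\hat U}_{L^2(\p\Omega)}\le
C\big(\norm{\hat U}_{L^2(\Omega)}+\norm{\hat p}_{L^2(\p\Omega)}\big)
\le C\eps N.
\end{equation}

\medskip
{\it Step 3. Conclusion.} Since $\nabla\zeta$ is orthogonal to $x$, the
last relation in \eqref{bc} and \eqref{boundary} show that
$\nabla\zeta\approx0$ on $\Gamma$. Together with \eqref{interior} and
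\eqref{boundary}, this proves $N\le C\eps N$. If $\eps_*$ is so small
that $C\eps_*<1$, then $N=0$. Hence $\psi_1=\psi_2=\chi$, the set
$\overline\Omega$ is the whole subsonic region, and $U_1^+=U_2^+$ there.
The supersonic flows agree by Lemma \ref{lem-super}. \qed

\appendix
\section{Some Facts on Transport Equations}

We include the following standard facts to make clear that $C^1$
regularity suffices above. Here $\Omega$ and $\Gamma$ are as in
\S\ref{sec-domain}, and $D=u_1\cdot\nabla$ is understood as the
derivative along the trajectories of $u_1$.

\begin{lemma}\label{lem-app}
{\rm (a)} For $f\in C^1(\overline\Omega)$ and $g\in C^1(\Gamma)$, there
is a unique $\phi\in C^1(\overline\Omega)$ with $D\phi=f$ and
$\phi|_\Gamma=g$. Its gradient is $C^1$ along trajectories and obeys the
usual commutation rule
\begin{equation}\label{comm}
D\p_j\phi=\p_jf-\p_ju_1\cdot\nabla\phi,\qquad j=1,2,3.
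\end{equation}

{\rm (b)} Let $Z$ and $G\ge0$ be continuous in $\overline\Omega$. If $Z$
is $C^1$ along trajectories and $|DZ|\le C(|Z|+G)$, then
$$
\norm{Z}_{L^2(\Omega)}+\norm{Z}_{L^2(\Sigma^1)}
\le C\big(\norm{Z}_{L^2(\Gamma)}+\norm{G}_{L^2(\Omega)}\big).
$$
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $u_1$. Both $r$ and $r-\chi$ increase along
it at a rate at least $1/C$. Hence each point of $\overline\Omega$ is
uniquely of the form $\Phi_t(y)$ with $y\in\Gamma$ and $0\le t\le T(y)$,
where $T(y)\le C$ is the time of arrival at $\Sigma^1$. By
transversality, $(t,y)$ is a $C^1$ function of the point.

(a) The solution is $\phi(\Phi_t(y))=g(y)+\int_0^tf(\Phi_s(y))\dd s$,
which is $C^1$. For $x\in\Omega$ and small $t$, differentiate the
identity $\phi(\Phi_t(x))=\phi(x)+\int_0^tf(\Phi_s(x))\dd s$ in $x$. With
$P_t$ the Jacobian matrix of $\Phi_t$ at $x$, this gives
$$
P_t^{\top}\nabla\phi(\Phi_t(x))
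=\nabla\phi(x)+\int_0^tP_s^{\top}\nabla f(\Phi_s(x))\dd s.
$$
The matrix $P_t$ is invertible and $C^1$ in $t$, with $P_0=I$, and its
derivative at $t=0$ is the Jacobian matrix of $u_1$. So
$\nabla\phi(\Phi_t(x))$ is $C^1$ in $t$, and differentiation at $t=0$
gives \eqref{comm}.

(b) By the Gronwall and Cauchy--Schwarz inequalities,
$$
\sup_{0\le t\le T(y)}|Z(\Phi_t(y))|^2
\le C\Big(|Z(y)|^2+\int_0^{T(y)}G(\Phi_t(y))^2\dd t\Big).
$$
Integrate over $\Gamma$ against the mass flux measure, whose density
$\rho_1|u_1\cdot n|$ lies between $1/C$ and $C$. Since
$\di(\rho_1u_1)=0$, the flow carries this measure to the mass flux
measure on $\Sigma^1$, and carries its product with $\mathrm{d}t$ to
$\rho_1\dd x$. The estimate follows.
\end{proof}

\end{document}
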